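\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,slashed}
\usepackage[margin=2.4cm]{geometry}

\def\al{\alpha}
\def\be{\beta}
\def\ga{\gamma}
\def\vp{\varepsilon}
\def\ep{\epsilon}
\def\la{\lambda}
\def\na{\nabla}
\def\si{\sigma}
\def\ka{\kappa}
\def\ze{\zeta}
\def\Ga{\Gamma}
\def\Om{\Omega}
\def\DD{\overset{\leftrightarrow}{D}}
\def\tr{\,{\rm tr}\,}
\def\Tr{\,{\rm Tr}\,}

\begin{document}

\begin{center}
{\large\sc CPT/Lorentz Violating QED in Curved Space:\\
Complete One-Loop Divergences and Results at Higher Loops}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\vskip 4mm

\centerline{ABSTRACT}
\begin{quotation}
\noindent
We derive all one-loop divergences of the minimal Lorentz and CPT violating extension of QED in curved space-time. Every breaking parameter is kept, to first order, and may depend on the coordinates. The purely gravitational part consists of a Bach tensor term, a CPT-odd Cotton tensor term, terms linear in the Ricci tensor and a vacuum energy. The birefringent part of the photon parameter drops out at one loop. We show that at two loops it generates a term linear in the Weyl tensor, and we calculate the coefficient. Thus, contrary to an earlier conclusion, Lorentz violating terms linear in curvature are required even without gradients of the parameters. We also classify the counterterms at any number of loops. In suitable variables the matter-sector renormalization group equations contain neither curvature nor gradients, which allows us to obtain all of them through two loops from known anomalous dimensions.
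\vskip 2mm

\noindent {\it Keywords: CPT and Lorentz violation, Curved space, Renormalization.}
\end{quotation}

\section{Introduction}

Small violations of Lorentz and CPT symmetry are among the few effects of Planck-scale physics which precision experiments might detect. The Standard-Model Extension describes them by external tensor fields, both in the matter sector \cite{CK} and in the gravitational sector \cite{K04,BK}. In a quantum theory these sectors are not independent. Matter loops produce gravitational divergences, and the corresponding terms must be present in the classical action. One would like to know which terms these are.

For QED in flat space with constant parameters, the one-loop renormalization was carried out by Kosteleck\'y, Lane and Pickering \cite{KLP}. De Berredo-Peixoto and Shapiro \cite{BS} extended it to curved space and variable parameters. They omitted all dimensionless fermion parameters, as well as the non-minimal part of the photon operator, and left the general case open. They concluded that one-loop terms linear in curvature can arise only from gradients of the parameters. Netto and Shapiro \cite{NS} later completed the vacuum contribution of the photon loop, and Netto \cite{Netto} treated scalar fields. The general structure of the counterterms is discussed in \cite{Sh13}. In flat space one also has an algebraic proof of renormalizability \cite{SS}, one-loop results at second order in constant parameters \cite{Brito}, and the fermion loop with variable dimensional parameters \cite{CMH}. To our knowledge, the full curved-space one-loop problem has remained open, and no two-loop gravitational counterterm has been calculated in this theory.

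Here we solve the one-loop problem posed in \cite{BS} and then go beyond one loop. We avoid non-minimal operators by combining three known ideas: spinor redefinitions \cite{CM,K04}, the equivalence of some parameters to a change of metric \cite{KT}, and electromagnetic duality \cite{duality}. Throughout, we work to first order in the breaking parameters.

Section 2 contains the one-loop calculation, with the result given in Eq.~(\ref{div}). In section 3 we compare it with earlier work and classify the counterterms at any loop order. Section 4 gives the two-loop divergence linear in the Weyl tensor. The renormalization group is treated in section 5, and section 6 is a summary.

\section{Derivation of the complete one-loop divergences}

The theory is defined by
\begin{align}
S=\int d^4x\sqrt{-g}\,\Big\{&\frac i2\,\bar\psi\,(\ga^\mu+\Ga_1^\mu)\DD_\mu\psi-\bar\psi(m+M_1)\psi-\frac14F_{\mu\nu}F^{\mu\nu}
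\nonumber\\
&-\frac14k_F^{\mu\nu\al\be}F_{\mu\nu}F_{\al\be}
+\frac12k_{AF}^\rho\,\vp_{\rho\la\mu\nu}A^\la F^{\mu\nu}\Big\},
\label{action}
\end{align}
where $D_\mu=\na_\mu+iqA_\mu$, the derivative $\DD_\mu$ acts on the spinors only, and
\begin{align}
\Ga_1^\nu&=c^{\mu\nu}\ga_\mu+d^{\mu\nu}\ga_5\ga_\mu+e^\nu+if^\nu\ga_5+\tfrac12g^{\la\mu\nu}\si_{\la\mu},
\nonumber\\
M_1&=m_1+im_5\ga_5+a_\mu\ga^\mu+b_\mu\ga_5\ga^\mu+\tfrac12H_{\mu\nu}\si^{\mu\nu}.
\end{align}
The parameters are arbitrary real functions, except that gauge invariance requires $k_{AF}$ to be a closed one-form. We have added a scalar $m_1(x)$, which turns out to be needed for renormalizability.

The signature is $(+,-,-,-)$, with $[\na_\al,\na_\be]V^\mu=R^\mu{}_{\nu\al\be}V^\nu$ and $R_{\mu\nu}=R^\al{}_{\mu\al\nu}$. In an orthonormal frame $\ga_5=i\ga^0\ga^1\ga^2\ga^3$ and $\vp^{0123}=+1$. We write $\si^{\mu\nu}=\frac i2[\ga^\mu,\ga^\nu]$ and $\tilde T^{\mu\nu}=\frac12\vp^{\mu\nu\al\be}T_{\al\be}$. Then
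\begin{gather}
[\si^{\la\mu},\ga^\nu]=2i(\ga^\la g^{\mu\nu}-\ga^\mu g^{\la\nu}),\qquad
\{\si^{\la\mu},\ga^\nu\}=2\vp^{\la\mu\nu\rho}\ga_5\ga_\rho,
\nonumber\\
\{\ga_5\ga^\mu,\ga^\nu\}=\vp^{\mu\nu\al\be}\si_{\al\be}.
\label{algebra}
\end{gather}
We use the Feynman gauge, drop total derivatives and define
\begin{equation}
\Ga^{(1)}_{\rm div}=-\frac{\mu^{n-4}}{\ep}\int d^nx\sqrt{-g}\;{\cal L},
\qquad \ep=(4\pi)^2(n-4).
\end{equation}
The pole is simple, so ${\cal L}$ can be evaluated with four-dimensional algebra. For ordinary QED the standard result \cite{books} is
\begin{gather}
{\cal L}_0[\psi]=2q^2\,\bar\psi(i\slashed D-4m)\psi+{\cal L}_f+{\cal L}_\ga,
\qquad
{\cal L}_\ga=\tfrac1{10}C^2-\tfrac{31}{180}E,
\nonumber\\
{\cal L}_f=-\tfrac23q^2F_{\mu\nu}F^{\mu\nu}+\tfrac1{20}C^2-\tfrac{11}{360}E+\tfrac13m^2R-2m^4 .
\label{QED}
\end{gather}
Here ${\cal L}_f$ and ${\cal L}_\ga$ come from the fermion and photon loops, $C_{\mu\nu\al\be}$ is the Weyl tensor and $E$ is the Gauss--Bonnet integrand.

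We first remove the redundant parameters. Decompose
\begin{gather}
c^{\mu\nu}=\hat c^{\mu\nu}+c^{[\mu\nu]}+\tfrac14c\,g^{\mu\nu},\qquad
d^{\mu\nu}=\hat d^{\mu\nu}+d^{[\mu\nu]}+\tfrac14d\,g^{\mu\nu},
\nonumber\\
g^{\la\mu\nu}=\hat g^{\la\mu\nu}+g^{\la\nu}v^\mu-g^{\mu\nu}v^\la+\vp^{\la\mu\nu\rho}z_\rho,
\nonumber\\
k_F^{\mu\nu\al\be}=w^{\mu\nu\al\be}+g^{\mu[\al}\ka^{\be]\nu}-g^{\nu[\al}\ka^{\be]\mu}
+k_S\,g^{\mu[\al}g^{\be]\nu}+\theta\,\vp^{\mu\nu\al\be}.
\label{decomp}
\end{gather}
The tensors $\hat c,\hat d,\ka$ are symmetric and traceless. The tensor $\hat g$ is traceless and has no totally antisymmetric part. The birefringent part $w$ has the symmetries of the Weyl tensor. Integration by parts absorbs $\theta$ into
$$
\hat k_\mu=(k_{AF})_\mu+\na_\mu\theta .
$$

Let $\chi=(1+X+iY)\psi$, where $X(x)$ and $Y(x)$ are small matrices equal to their Dirac adjoints. The ordinary Dirac action for $\chi$, written in terms of $\psi$, has the form (\ref{action}) with
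\begin{equation}
\delta\Ga^\mu=\{X,\ga^\mu\}+i[\ga^\mu,Y],\qquad
\delta M=2mX-\tfrac i2[\ga^\mu,\na_\mu X]+\tfrac12\{\ga^\mu,\na_\mu Y\}.
\label{shift}
\end{equation}
We choose
\begin{align}
X&=\tfrac18c+\tfrac12e_\mu\ga^\mu-\tfrac12z_\mu\ga_5\ga^\mu+\tfrac14\tilde d_{\mu\nu}\si^{\mu\nu},
\nonumber\\
Y&=\tfrac i8d\,\ga_5+\tfrac12v_\mu\ga^\mu-\tfrac12f_\mu\ga_5\ga^\mu+\tfrac14c_{\mu\nu}\si^{\mu\nu}.
\label{XY}
\end{align}
The action (\ref{action}) is then the same action for $\chi$, with the matrices $\hat\Ga^\nu=\Ga_1^\nu-\delta\Ga^\nu$ and $\hat M=M_1-\delta M$. Using (\ref{algebra}), we find
\begin{equation}
\hat\Ga^\nu=\hat c^{\mu\nu}\ga_\mu+\hat d^{\mu\nu}\ga_5\ga_\mu+\tfrac12\hat g^{\la\mu\nu}\si_{\la\mu},
\qquad
\ga_\nu\hat\Ga^\nu=\hat\Ga^\nu\ga_\nu=0,
\label{traceless}
\end{equation}
while the components of $\hat M$ are
\begin{gather}
\hat m_1=m_1-\tfrac14mc-\tfrac12\na_\mu v^\mu,\qquad
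\hat m_5=m_5+\tfrac12\na_\mu z^\mu,
\nonumber\\
\hat a_\mu=a_\mu-me_\mu+\tfrac12\na^\nu\tilde d_{\mu\nu},\qquad
\hat b_\mu=b_\mu+mz_\mu+\tfrac12\na^\nu\tilde c_{\mu\nu},
\nonumber\\
\hat H_{\mu\nu}=H_{\mu\nu}-m\tilde d_{\mu\nu}+\na_{[\mu}e_{\nu]}-\tfrac12\vp_{\mu\nu\al\be}\na^\al f^\be .
\label{hats}
\end{gather}
The change of variables is linear and contains no derivatives of $\psi$, so its Jacobian has no pole. It is therefore enough to calculate with the hatted parameters. Under charge conjugation C, the parameters $\hat a,\hat d,\hat H$ are odd and the others are even. Under parity P, the parameters $\hat b,\hat d,\hat m_5,\hat k$ are pseudotensors. There are three contributions to consider: the fermion bilinears, the fermion loop and the photon loop.

We begin with the bilinears. By dimension they contain no curvature and no $F_{\mu\nu}$. The possible terms with a gradient of a parameter are
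\begin{equation}
\big(\na_\nu\hat c^{\mu\nu},\ \na_\nu\ka^{\mu\nu},\ \na^\mu k_S\big)\,\bar\chi\ga_\mu\chi,\qquad
\na_\nu\hat d^{\mu\nu}\,\bar\chi\ga_5\ga_\mu\chi,\qquad
\na_\nu\hat g^{\la\mu\nu}\,\bar\chi\si_{\la\mu}\chi,
\label{forbidden}
\end{equation}
and the same terms with an extra $\ga_5$. The former are forbidden by C and the latter by P. Hence the flat-space self-energy with constant parameters determines the whole answer, through the gauge-covariant replacement $p_\nu\to\frac i2\DD_\nu$.

Write the propagators as $i{\cal S}$ and $-iG_{\mu\nu}$. The pole of $\int d^nl\,(2\pi)^{-n}(l^2)^{-2}$ is $-2i/\ep$, so the self-energy contributes to ${\cal L}$ the matrix
\begin{equation}
-2q^2\big\langle(\ga^\mu+\hat\Ga^\mu)\,{\cal S}(l+p)\,(\ga^\nu+\hat\Ga^\nu)\,G_{\mu\nu}(-l)\big\rangle .
\label{self}
\end{equation}
The brackets denote the angular average of the term of degree $-4$ in $l$, and inside them we set $l^2=1$. For the free propagator,
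${\cal S}=\slashed l/l^2+m/l^2-\slashed l\slashed p\slashed l/l^4+\dots$, which gives $\langle{\cal S}/l^2\rangle=m+\frac12\slashed p$ and reproduces (\ref{QED}). By (\ref{traceless}), the two vertex insertions together contribute $2\hat\Ga\cdot p$ to the bracket. The insertion in the fermion line is $\delta{\cal S}=-{\cal S}\,[\hat\Ga\cdot(l+p)-\hat M]\,{\cal S}$, and
\begin{align}
\langle\delta{\cal S}/l^2\rangle
&=\big\langle\slashed l(\hat M-\hat\Ga\cdot p)\slashed l-m\{\hat\Ga\cdot l,\slashed l\}
+\slashed l\slashed p\slashed l\,(\hat\Ga\cdot l)\slashed l+\slashed l(\hat\Ga\cdot l)\,\slashed l\slashed p\slashed l\big\rangle
\nonumber\\
&=\ga^\al\big[\tfrac14\hat M+(\tfrac16-\tfrac14)\hat\Ga\cdot p\big]\ga_\al .
\end{align}
Here we used $\slashed l\slashed p\slashed l=2(l\cdot p)\slashed l-\slashed p$ and (\ref{traceless}). The fermion parameters thus give
\begin{equation}
-2q^2\Big[2\hat\Ga\cdot p+\ga^\mu\ga^\al\big(\tfrac14\hat M-\tfrac1{12}\hat\Ga\cdot p\big)\ga_\al\ga_\mu\Big].
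\label{bil1}
\end{equation}
The double contraction multiplies $1,\ga_\mu,\si_{\mu\nu},\ga_5\ga_\mu,\ga_5$ by $16,4,0,4,16$, respectively.

The correction to the photon line is
$$
\delta G^{\mu\nu}(-l)=\big(-2N^{\mu\nu}+2i\hat k_\rho\,\vp^{\rho\mu\al\nu}l_\al\big)/l^4,
\qquad N^{\mu\nu}=k_F^{\al\mu\be\nu}l_\al l_\be .
$$
The tensor $N^{\mu\nu}$ is symmetric and transverse. Denoting its trace by $N$, we obtain from (\ref{self})
\begin{align}
&4q^2\big\langle\big[m-\slashed p+2(l\cdot p)\slashed l\big]N+2N^{\mu\nu}\ga_\mu p_\nu\big\rangle
-iq^2\hat k_\rho\,\vp^{\rho\mu\al\nu}\ga_\mu\ga_\al\ga_\nu
\nonumber\\
&\qquad=\tfrac83q^2\ka^{\mu\nu}\ga_\mu p_\nu+6q^2mk_S-6q^2\hat k_\mu\ga_5\ga^\mu .
\label{bil2}
\end{align}

Next consider the fermion loop. Its first-order correction is
\begin{equation}
i\Tr\Big[\big(\tfrac i2\{\hat\Ga^\nu,D_\nu\}-\hat M\big)(i\slashed D+m)\,{\cal H}^{-1}\Big],
\qquad {\cal H}=\slashed D^2+m^2 .
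\label{floop}
\end{equation}
The operator ${\cal H}$ is minimal. Its Schwinger--DeWitt data are
$$
P=m^2-\tfrac1{12}R+\tfrac q2\si^{\mu\nu}F_{\mu\nu},\qquad
{\cal R}_{\mu\nu}=[D_\mu,D_\nu]=iqF_{\mu\nu}+\tfrac14R_{\mu\nu\al\be}\ga^\al\ga^\be ,
$$
and the divergent coincidence limits are \cite{BV}
$$
{\cal H}^{-1}\big|_{\rm div}=\frac{2i}{\ep}P,\qquad
D_\nu{\cal H}^{-1}\big|_{\rm div}=\frac{2i}{\ep}\Big(\frac12\na_\nu P+\frac16\na^\al{\cal R}_{\nu\al}\Big).
$$
For insertions with an even number of $\ga$-matrices, namely $\hat g,\hat m_1,\hat m_5,\hat H$, the term $i\slashed D$ drops out of the trace. The terms containing both $\hat\Ga^\nu$ and $P$ form a total derivative. What remains is
\begin{equation}
m\tr\Big(\frac i3\hat\Ga^\nu\na^\al{\cal R}_{\nu\al}-2\hat MP\Big)
=\frac m3\hat g^{\la\mu\nu}\na^\al R_{\la\mu\nu\al}-4qm\hat H^{\mu\nu}F_{\mu\nu}
+\hat m_1\Big(\frac23mR-8m^3\Big).
\label{even}
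\end{equation}
Since $\hat g$ is traceless, the Bianchi identity allows us to replace $\na^\al R_{\la\mu\nu\al}$ by $2\na^\al C_{\la\mu\nu\al}$, which is the Cotton tensor up to normalization.

Of the odd insertions, $\hat a$ is the shift $qA_\mu\to qA_\mu+\hat a_\mu$ in ${\cal L}_f$. The parameter $\hat c$ is a symmetric traceless variation of the tetrad, with $\delta g^{\mu\nu}=2\hat c^{\mu\nu}$. Indeed, the variation of the spin connection enters the Hermitian action only through its totally antisymmetric part, which vanishes for symmetric $\hat c$. We may therefore vary ${\cal L}_f$, using the topological character of $E$ and
$$
\delta\!\int\!\sqrt{-g}\,C^2=4\!\int\!\sqrt{-g}\,B_{\mu\nu}\,\delta g^{\mu\nu},\qquad
B_{\mu\nu}=\big(\na^\al\na^\be+\tfrac12R^{\al\be}\big)C_{\mu\al\nu\be},
$$
where $B_{\mu\nu}$ is the Bach tensor. The parameters $\hat a$ and $\hat c$ give
\begin{equation}
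-\tfrac83qF^{\mu\nu}\na_\mu\hat a_\nu
+\hat c^{\mu\nu}\big(-\tfrac83q^2F_{\mu\al}F_\nu{}^\al+\tfrac25B_{\mu\nu}+\tfrac23m^2R_{\mu\nu}\big).
\label{odd}
\end{equation}

The parameter $\hat b$ gives nothing, since no gauge-invariant, C-even axial vector of dimension at most three can be built from $A_\mu$ and the metric. A term with $\hat d$ must be odd in $F_{\mu\nu}$, hence linear in it. By P and the Bianchi identity $\na^\mu\tilde F_{\mu\nu}=0$, the only candidate is $\hat d^{\mu\nu}R_\mu{}^\al\tilde F_{\nu\al}$. Its coefficient can be found at $m=0$. In that case the action, and hence the residue of the one-loop pole, is locally conformal invariant with $\hat d_\mu{}^\nu$ held fixed. The candidate is not invariant, so its coefficient is zero.

Finally, consider the photon loop. The parameter $\ka$ is the variation $\delta g^{\mu\nu}=\ka^{\mu\nu}$ of the Maxwell action, so ${\cal L}_\ga$ yields $\frac25\ka^{\mu\nu}B_{\mu\nu}$. Locally $\hat k$ is a gradient and can be traded for a $\theta$-term. The remaining parts $w,k_S,\theta$ define an algebraic operator ${\bf k}$ on two-forms which commutes with the Hodge star. Their contribution is proportional to $\Tr({\bf k}Q)$, where
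\begin{equation}
Q={\rm d}\,{\rm d}^\dagger\Delta^{-1},\qquad \Delta={\rm d}\,{\rm d}^\dagger+{\rm d}^\dagger{\rm d},
\label{Q}
\end{equation}
is, up to a constant factor, the correlator of two field strengths. Conjugation by the star exchanges ${\rm d}\,{\rm d}^\dagger$ and ${\rm d}^\dagger{\rm d}$. Hence $Q+*\,Q\,*^{-1}=1$, apart from zero modes, which do not affect the divergences. It follows that
$$
\Tr({\bf k}Q)=\tfrac12\Tr{\bf k}.
$$
This is proportional to $\delta(0)$ and has no pole.

Collecting the three contributions, we arrive at the complete one-loop result,
\begin{align}
{\cal L}={}&{\cal L}_0[\chi]
+\frac{iq^2}2\,\bar\chi\Big[\Big(\frac83\ka^{\mu\nu}-\frac{10}3\hat c^{\mu\nu}\Big)\ga_\mu
-\frac{10}3\hat d^{\mu\nu}\ga_5\ga_\mu-2\hat g^{\la\mu\nu}\si_{\la\mu}\Big]\DD_\nu\chi
\nonumber\\
&-2q^2\,\bar\chi\Big[4\hat m_1-3mk_S+4i\hat m_5\ga_5+\hat a_\mu\ga^\mu+(\hat b_\mu+3\hat k_\mu)\ga_5\ga^\mu\Big]\chi
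\nonumber\\
&-\frac83q^2\hat c^{\mu\nu}F_{\mu\al}F_\nu{}^\al-\frac83qF^{\mu\nu}\na_\mu\hat a_\nu-4qm\hat H^{\mu\nu}F_{\mu\nu}
\nonumber\\
&+\frac25(\hat c^{\mu\nu}+\ka^{\mu\nu})B_{\mu\nu}
+\frac23m\,\hat g^{\la\mu\nu}\na^\al C_{\la\mu\nu\al}
+\frac23m^2\hat c^{\mu\nu}R_{\mu\nu}
+\hat m_1\Big(\frac23mR-8m^3\Big).
\label{div}
\end{align}
It holds off shell. The original variables are restored by $\chi=(1+X+iY)\psi$ and Eqs.~(\ref{decomp}), (\ref{XY}) and (\ref{hats}).

\section{General discussion of the renormalization}

There is a simple internal check of the redefinition. The left-hand side of (\ref{even}) was derived without using (\ref{traceless}), so it applies directly to $v^\mu$ and $e^\mu$. It gives $-\frac13mR\,\na_\mu v^\mu$ and $-\frac43qmF^{\mu\nu}\na_\mu e_\nu$. Equations (\ref{hats}) and (\ref{div}) give the same terms, the second one as the sum $\frac83-4$ of the $\hat a$ and $\hat H$ contributions.

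The photon loop can be compared with Eq.~(26) of \cite{NS}, which was obtained by the generalized Schwinger--DeWitt technique. When (\ref{decomp}) is inserted in that long expression and the four-dimensional curvature identities are used, $w$ and $k_S$ cancel. The remainder is
$$
\ka^{\mu\nu}\Big(\tfrac15\square R_{\mu\nu}-\tfrac1{15}\na_\mu\na_\nu R+\tfrac25C_{\mu\al\nu\be}R^{\al\be}
-\tfrac25R_{\mu\al}R^\al_\nu+\tfrac2{15}RR_{\mu\nu}\Big)=\tfrac25\ka^{\mu\nu}B_{\mu\nu},
$$
in agreement with (\ref{div}).

For constant parameters in flat space we recover the renormalization constants of \cite{KLP}, except for the sign with which $k_{AF}$ enters that of $b$. This sign depends on the conventions for $\vp$ and $\ga_5$, and ours is checked independently in section 5. The real fermion bilinears of \cite{BS} agree with (\ref{div}) for the opposite sign of $\vp$; the vector $S_\mu$ defined there equals $-6\na_\mu\theta$. The $F^2$, $F\na a$ and $HF$ terms are printed in \cite{BS} with half of our coefficients. Our normalization gives the standard $\be$-function $q^3/12\pi^2$.

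The full calculation changes the picture of \cite{BS} in three ways. First, the imaginary term proportional to $\na_\tau k_F^{\tau\mu}\bar\psi\ga_\mu\psi$ cancels, as its authors suspected. It is one of the forbidden structures (\ref{forbidden}). Second, the curvature-squared terms do not involve the birefringent part of $k_F$. Third, the term $m^2\hat c^{\mu\nu}R_{\mu\nu}$ is linear in curvature and contains no gradient of a parameter. The argument in \cite{BS} against such terms overlooked that the fermion mass can supply the missing dimension.

Let us now turn to an arbitrary number of loops. We take the action in the hatted variables as the definition of the theory, and use a mass-independent subtraction scheme. We rely on the standard facts that counterterms are local, covariant, gauge invariant and polynomial in $m$, and that C and P can be preserved \cite{books}.

After integration by parts, a counterterm linear in a parameter is that parameter times a local operator. The operator must have the same Lorentz representation and the same C and P as the parameter, and the two dimensions must add up to four. Such operators are easy to list. A fermion bilinear has at most one derivative and no curvature. A term quadratic in $F_{\mu\nu}$ contains nothing else. For the gravitational terms we use the following decompositions, with conjugate representations understood. The curvature contains $(2,0)$, $(1,1)$ and $(0,0)$. Its first derivative contains $(\frac32,\frac12)$ once and $(\frac12,\frac12)$ once. Its symmetrized second derivative contains $(1,1)$ twice and $(2,0)$ once. The complete list is
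\begin{center}
\renewcommand{\arraystretch}{1.5}
\begin{tabular}{c|l|l}
parameter & matter operators & vacuum operators\\ \hline
$\hat c,\ \ka$ & $\bar\chi\ga_\mu\DD_\nu\chi$, \ $F_{\mu\al}F_\nu{}^\al$
& $m^2R_{\mu\nu}$, $RR_{\mu\nu}$, $R_{\mu\al}R^\al_\nu$,\\
& & $C_{\mu\al\nu\be}R^{\al\be}$, $\na_\mu\na_\nu R$, $\square R_{\mu\nu}$\\
$w$ & $F_{\mu\nu}F_{\al\be}$
& $m^2C_{\mu\nu\al\be}$, $RC_{\mu\nu\al\be}$, $\square C_{\mu\nu\al\be}$,\\
& & $C_{\mu\nu\rho\tau}C^{\rho\tau}{}_{\al\be}$, $R_{\mu\al}R_{\nu\be}$\\
$\hat g$ & $\bar\chi\si_{\la\mu}\DD_\nu\chi$ & $m\na^\al C_{\la\mu\nu\al}$\\
$\hat d$ & $\bar\chi\ga_5\ga_\mu\DD_\nu\chi$, \ $R_\mu{}^\al\tilde F_{\nu\al}$ & none\\
$\hat H$ & $\bar\chi\si_{\mu\nu}\chi$, \ $mF_{\mu\nu}$ & none\\
$\hat a$ & $\bar\chi\ga_\mu\chi$, \ $\na^\nu F_{\mu\nu}$ & none\\
$\hat b$ & $\bar\chi\ga_5\ga_\mu\chi$ & none\\
$\hat m_5$ & $\bar\chi\ga_5\chi$ & none
\end{tabular}
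\end{center}
The scalars $\hat m_1$ and $k_S$ are local shifts of the mass and charge, and they multiply the ordinary scalar counterterms. The closed form $\hat k$ is locally the gradient of a pseudoscalar whose constant part has no perturbative effect. It can therefore multiply only the axial current and the electromagnetic and gravitational Chern--Simons currents.

Operators linear in $F_{\mu\nu}$ do not enter one-particle irreducible loops. Every other matter operator in the table already appears in the hatted action, and none contains curvature or is a total derivative. We conclude that {\it at every loop order the hatted matter parameters renormalize point by point, exactly as constant parameters do in flat space}.

\section{Two-loop divergence linear in the Weyl tensor}

The gravitational sector of \cite{K04,BK} contains a direct coupling to the Weyl tensor, usually denoted $t^{\mu\nu\al\be}$. According to the table, the only counterterm of this type with no further derivatives or curvatures is
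$$
m^2\,w\cdot C\equiv m^2\,w^{\mu\nu\al\be}C_{\mu\nu\al\be}.
$$
It is absent from (\ref{div}). We now show that it appears at two loops.

There is a single diagram: the vacuum polarization, closed by a photon line which carries the insertion $w$. We pass to Euclidean signature. To extract $w\cdot C$ it suffices to take $R_{\mu\nu}=0$ and to keep terms of first order in $C_{\mu\nu\al\be}$, with no derivatives of $C$ or $w$. In flat space the renormalized polarization operator is $(l^2g_{\mu\nu}-l_\mu l_\nu)\Phi(l^2)$, with
\begin{equation}
\Phi(l^2)=-\frac{q^2}{2\pi^2}\int_0^1dx\,x(1-x)\ln\frac{m^2+x(1-x)l^2}{\mu^2}.
\label{Phi}
\end{equation}
The first step is to show that $\Phi$ also fixes the correction linear in $C$.

Let $\Om(x,x')$ be half the squared geodesic distance, and let $\Om_\mu=\na_\mu\Om$. To our accuracy the Van Vleck determinant is 1, and all DeWitt coefficients of $\na^2$ beyond the zeroth vanish. Hence the kernel of any function of $\na^2$ is the flat kernel, regarded as a function of $\Om$, times the parallel propagator. On spinors $\slashed\na^2=\na^2$. Moreover, the spinor parallel propagator $I$ obeys
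$$
\ga^\mu\na_\mu I\ \propto\ \Om^\al C_{\al\mu\rho\tau}\ga^\mu\ga^\rho\ga^\tau I=0,
$$
by the cyclic identity and the tracelessness of $C$. So the Dirac propagator is also the flat one times $I$. In the closed loop the two factors of $I$ combine into the vector parallel propagator $g^\nu{}_{\nu'}$. If $\varphi(\Om)$ is the Fourier transform of $\Phi$, the polarization kernel is therefore
$$
\Pi_{\mu\nu'}=g^\nu{}_{\nu'}\big[-g_{\mu\nu}\na^2\varphi+g_{\mu\nu}\varphi'+\Om_\mu\Om_\nu\varphi''\big].
$$
The only gauge-invariant contact term allowed by dimension is $F^2$, and it is included in $\Phi$. The standard bitensor relations \cite{PPV}
$$
\Om_{\nu'}=-g^\nu{}_{\nu'}\Om_\nu,\qquad
\na_\mu\na_{\nu'}\Om=-g^\nu{}_{\nu'}\big(g_{\mu\nu}+\tfrac16C_{\mu\al\nu\be}\Om^\al\Om^\be\big)
$$
bring the kernel to the form
\begin{equation}
\Pi_{\mu\nu'}=-g_{\mu\nu'}\na^2\varphi-\na_\mu\na_{\nu'}\varphi
-\tfrac16\,\varphi'\,g^\nu{}_{\nu'}C_{\mu\al\nu\be}\Om^\al\Om^\be .
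\end{equation}
The first two terms are the kernel of ${\rm d}^\dagger\Phi(\Delta)\,{\rm d}$. The last term may be evaluated in flat space. The Fourier transform of $\varphi'x^\al x^\be=x^\be\partial^\al\varphi$ is $-g^{\al\be}\Phi-2l^\al l^\be\Phi'$, so this term becomes $\frac13\Phi'C_{\mu\al\nu\be}l^\al l^\be$. Thus the fermion loop adds to the photon action
\begin{equation}
\int d^4x\sqrt g\,\Big\{\frac14F^{\mu\nu}\,\Phi(\Delta)F_{\mu\nu}
+\frac1{24}C^{\mu\nu\al\be}F_{\mu\nu}\,\Phi'(\Delta)F_{\al\be}\Big\}.
\label{pol}
\end{equation}
As a check, the $1/m^2$ part of (\ref{pol}) is
$$
-\frac{q^2}{120\pi^2m^2}\Big[(\na^\mu F_{\mu\nu})^2+\frac1{12}C^{\mu\nu\al\be}F_{\mu\nu}F_{\al\be}\Big],
$$
which is the Drummond--Hathrell action \cite{DH} on a Ricci-flat background.

The second step is to close the photon line. Regard $w$ and $C$ as operators on two-forms, $({\bf w}F)_{\mu\nu}=w_{\mu\nu\al\be}F^{\al\be}$. Then $\tr{\bf w}=0$, $\tr{\bf wC}=w\cdot C$ and $\Delta=-\na^2-{\bf C}$. The quadratic action is $\frac14\int F^{\mu\nu}[(1+{\bf w}+{\bf U})F]_{\mu\nu}$, with ${\bf U}=\Phi(\Delta)+\frac16{\bf C}\Phi'(\Delta)$. The operator $Q$ of (\ref{Q}) projects on exact forms, so the Gaussian integral gives $\frac12\Tr\ln[1+Q({\bf w}+{\bf U})Q]$. Our diagram is the term bilinear in ${\bf w}$ and ${\bf U}$,
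\begin{equation}
\Ga^{(2)}_E=-\frac12\Tr\big[{\bf w}Q\,\Phi(\Delta)\big]-\frac1{12}\Tr\big[{\bf w}Q\,{\bf C}\,\Phi'(\Delta)Q\big].
\label{two}
\end{equation}

Write $Q=\frac12(1+J)$. By the identity below (\ref{Q}), $J$ exchanges self-dual and anti-self-dual forms, whereas ${\bf w}$, ${\bf C}$ and $\Delta$ preserve them. Hence terms with a single $J$ have zero trace. The second trace in (\ref{two}) may be evaluated in flat space. There the term $\tr({\bf w}J{\bf C}J)$ pairs the self-dual part of $w$ with the anti-self-dual part of $C$, and conversely. These are inequivalent representations of $SO(4)$, so the angular average vanishes. Every $Q$ in (\ref{two}) can therefore be replaced by $\frac12$. With $\Phi(\Delta)=\Phi(-\na^2)-{\bf C}\,\Phi'(-\na^2)$, we obtain
\begin{equation}
\Ga^{(2)}_E=\Big(\frac14-\frac1{48}\Big)\int d^4x\sqrt g\;w\cdot C\int\frac{d^4l}{(2\pi)^4}\,\Phi'(l^2).
\end{equation}
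At large momentum (\ref{Phi}) gives
$$
\Phi'=-\frac{q^2}{12\pi^2l^2}+\frac{q^2m^2}{2\pi^2l^4}+O(l^{-6}\ln l^2).
$$
The logarithmic divergence of the momentum integral, with cutoff $\Lambda$, is $q^2m^2\ln\Lambda/16\pi^4$.

No subdivergence remains. The fermion loop has been subtracted in (\ref{Phi}), and the fermion self-energy with a $w$ insertion is finite by (\ref{div}). The pole is therefore simple, and it follows from the two-loop correspondence $\ln\Lambda\to-1/[2(n-4)]$. On returning to the signature $(+,-,-,-)$, both the Lagrangian and $w\cdot C$ change sign. The result is
\begin{equation}
\Ga^{(2)}_{\rm div}\Big|_{m^2w}=-\frac{11}{6}\,\frac{q^2m^2}{(4\pi)^4}\,\frac{\mu^{n-4}}{n-4}
\int d^nx\sqrt{-g}\;w^{\mu\nu\al\be}C_{\mu\nu\al\be}.
\label{weyl}
\end{equation}
A redefinition of the metric can move $\hat c$ or $\ka$ between the sectors of the theory \cite{KT}. At first order it changes neither $w$ nor the counterterm (\ref{weyl}).

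\section{Renormalization group}

Let $t=\ln\mu$ and $\ze=q^2/(4\pi)^2$, and write $dm/dt=-\ga_mm$. By section 3, at any loop order the matter-sector equations have the form
\begin{gather}
\frac{d\hat c}{dt}=\ga_c\Big(\hat c-\frac\ka2\Big),\qquad
\frac{d\ka}{dt}=\ga_\ka(\ka-2\hat c),\qquad
\frac{d\hat d}{dt}=\ga_d\,\hat d,\qquad
\frac{d\hat g}{dt}=\ga_g\,\hat g,
\nonumber\\
\frac{dw}{dt}=\ga_w\,w,\qquad
\frac{d\hat H}{dt}=\ga_H\hat H,\qquad
\frac{d\hat a}{dt}=0,\qquad
\frac{d\hat m_5}{dt}=-\ga_m\hat m_5,
\nonumber\\
\frac{d\hat b}{dt}=\ga_b\Big(\hat b-\frac{\hat k}{4\ze}\Big),\qquad
\frac{d}{dt}\,\frac{\hat k}{\ze}=0 .
\label{RG}
\end{gather}
The combinations in the first two equations are fixed because $\ka=2\hat c$ is merely a change of metric. The equation for $\hat a$ follows from gauge invariance. For $\hat m_5,\hat b,\hat k$ we use the usual scheme in which the chiral Ward identities hold \cite{Larin}. The scalars enter through $m+\hat m_1$ and $q^2(1-k_S)$, which obey the ordinary QED equations at each point.

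Each $\ga$ is the flat-space anomalous dimension of an operator in the table of section 3. These operators are the abelian versions of the quark bilinears and of the spin-two, twist-two operators of QCD. For $c$ and $\ka$, the connection with parton momentum fractions was used in \cite{GM}. In particular, $\hat g$ couples to the transversity operator and $w$ to the operator of linearly polarized gluons. We take the published $\overline{\rm MS}$ results at $C_A=0$, $C_F=T_Fn_f=1$, and double them because they are defined with respect to $\ln\mu^2$. This gives
\begin{center}
\renewcommand{\arraystretch}{1.45}
\begin{tabular}{l|l}
coefficient in (\ref{RG}) & QCD operator\\ \hline
$\ga_c=\frac{16}3\ze-\frac{640}{27}\ze^2$ & singlet quark, spin two \cite{singlet}\\
$\ga_\ka=\frac83\ze+\frac{296}{27}\ze^2$ & gluon, spin two \cite{singlet}\\
$\ga_d=\frac{16}3\ze-\frac{160}9\ze^2$ & non-singlet quark, Eq.~(2.11) of \cite{Gracey}\\
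$\ga_g=6\ze-21\ze^2$ & transversity, Eq.~(3.8) of \cite{Gracey}\\
$\ga_w=\frac83\ze+12\ze^2$ & linearly polarized gluon, Eq.~(9) of \cite{Vog}\\
$\ga_H=2\ze-\frac{223}9\ze^2$ & tensor current \cite{tensor}\\
$\ga_m=6\ze-\frac{11}3\ze^2$ & (pseudo)scalar density, Eq.~(16) of \cite{Larin}\\
$\ga_b=24\ze^2-\frac{248}3\ze^3$ & singlet axial current, Eq.~(34) of \cite{Larin}
\end{tabular}
\end{center}
Three entries need a comment. For $\hat d$, a closed fermion loop with this insertion and two photons vanishes by C, and on an open line $\ga_5$ can be anticommuted out. The non-singlet vector result therefore applies through two loops. For $w$, the abelian two-loop kernel of \cite{Vog} is $-(2\ze)^2[\,2(1-x^3)/3x+\delta(1-x)]$, whose second moment is $-6\ze^2$. For $\hat b$, the $\ze^3$ term is needed for the two-loop mixing with $\hat k$.

The one-loop terms in this table agree with those which follow from (\ref{div}). This includes the sign discussed in section 3. In our conventions the flat-space anomaly is
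$$
\partial_\mu(\bar\psi\ga^\mu\ga_5\psi)=\frac{q^2}{2\pi^2}\,{\bf E}\cdot{\bf B}=-\ze\,\vp^{\mu\nu\al\be}F_{\mu\nu}F_{\al\be}
\qquad(m=0),
$$
so $\hat b-\hat k/4\ze$ is the combination invariant under chiral rotations. The known value of $\ga_b$ then gives $d\hat b/dt=-6\ze\hat k+\dots$, as does our direct calculation (\ref{bil2}).

The matrices $X$ and $Y$ need no renormalization, because (\ref{div}) depends on them only through $\chi$ and the hatted parameters. The equations for the original variables thus follow from (\ref{hats}). At one loop the dimensional fermion parameters obey
\begin{gather}
\frac{da_\mu}{dt}=-6\ze me_\mu,\qquad
\frac{db_\mu}{dt}=6\ze\,(mz_\mu-\hat k_\mu),
\nonumber\\
\frac{dH_{\mu\nu}}{dt}=\ze\big(2H_{\mu\nu}-8m\tilde d_{\mu\nu}+2\na_{[\mu}e_{\nu]}-\vp_{\mu\nu\al\be}\na^\al f^\be\big),
\nonumber\\
\frac{dm_5}{dt}=-3\ze\,(2m_5+\na_\mu z^\mu),\qquad
\frac{dm_1}{dt}=-3\ze\,(2m_1-2mk_S-\na_\mu v^\mu).
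\end{gather}
Variable $e$ and $f$ generate $H$, and a variable $g^{\la\mu\nu}$ generates position-dependent masses. The last equation is the reason for including $m_1$.

The remaining divergences in (\ref{div}) and (\ref{weyl}) are absorbed by
\begin{align}
S_{\rm ext}=\int d^4x\sqrt{-g}\,\big\{&\phi_F^{\mu\nu}F_{\mu\nu}+\phi_0+\phi R+\phi^{\mu\nu}R_{\mu\nu}
+\phi^{\mu\nu\al\be}C_{\mu\nu\al\be}
\nonumber\\
&+\eta^{\mu\nu}B_{\mu\nu}+\eta^{\la\mu\nu}\na^\al C_{\la\mu\nu\al}\big\}.
\end{align}
Up to normalization, $\phi$, $\phi^{\mu\nu}$ and $\phi^{\mu\nu\al\be}$ are the coefficients $u$, $s^{\mu\nu}$ and $t^{\mu\nu\al\be}$ of \cite{BK}. The last term can also be viewed as a gradient contribution to $\phi^{\mu\nu\al\be}$. At the lowest non-vanishing loop order,
\begin{gather}
(4\pi)^2\frac{d\phi_F^{\mu\nu}}{dt}=\frac43q^2\phi_F^{\mu\nu}+4qm\hat H^{\mu\nu}+\frac83q\na^{[\mu}\hat a^{\nu]},
\nonumber\\
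(4\pi)^2\frac{d\phi_0}{dt}=8m^3\hat m_1,\qquad
(4\pi)^2\frac{d\phi}{dt}=-\frac23m\hat m_1,
\nonumber\\
(4\pi)^2\frac{d\eta^{\mu\nu}}{dt}=-\frac25(\hat c^{\mu\nu}+\ka^{\mu\nu}),\qquad
(4\pi)^2\frac{d\eta^{\la\mu\nu}}{dt}=-\frac23m\hat g^{\la\mu\nu},
\nonumber\\
(4\pi)^2\frac{d\phi^{\mu\nu}}{dt}=-\frac23m^2\hat c^{\mu\nu},\qquad
(4\pi)^4\frac{d\phi^{\mu\nu\al\be}}{dt}=-\frac{11}3q^2m^2w^{\mu\nu\al\be}.
\end{gather}
In the last equation the residue of (\ref{weyl}) is multiplied by the number of loops, as usual.

\section{Conclusions}

Equation (\ref{div}) gives the one-loop divergences of Lorentz and CPT violating QED on an arbitrary metric background, with all parameters of the minimal theory present and variable. It completes the calculations of \cite{BS,NS}. Both Lorentz violating couplings linear in curvature are generated without any gradient of the parameters. The Ricci coupling is generated at one loop by $\hat c$, and the Weyl coupling at two loops by the birefringent part of $k_F$, Eq.~(\ref{weyl}). The counterterms form a short list at any loop order. In the hatted variables the matter-sector running is insensitive to curvature and gradients, and we have given it through two loops using known QCD anomalous dimensions.

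All results are of first order in the breaking parameters. Of the two-loop vacuum coefficients allowed by section 3, only (\ref{weyl}) has been calculated here.

\end{document}
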